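\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[authoryear]{natbib}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}
\newtheorem*{claim*}{Claim}

\newcommand{\optimization}{\textsc{MinFeasibleCities}\xspace}
\newcommand{\greq}{\textsc{GreedyEqual}\xspace}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Short Proofs for City Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In \emph{city sampling}, the organizer of a citizens' assembly mails a fixed number of invitations. All residents must be equally likely to receive one, each city limits the number sent there, and few cities should be contacted. G\"olz, Maly, Schmidt-Kraepelin, Utke, and Verpoort proved two guarantees for the number of contacted cities: an additive $1$-approximation via the ellipsoid method, and an additive $2$-approximation by a greedy algorithm.

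We give short, self-contained proofs of both. For the first, we move letters among three cities at a time and solve no linear program. This also shows that the optimum is always one of two consecutive, explicitly given integers. For the second, we replace the structural analysis of the greedy algorithm by one recurrence and a one-line estimate.
\end{abstract}

\section{Introduction}

The members of a \emph{citizens' assembly} are recruited by inviting randomly chosen residents. In countries such as Germany, the addresses are held by the individual cities, and each request for access takes effort. \citet{GMS+25} therefore ask for a lottery that (1)~always sends the prescribed number of letters, (2)~always contacts few cities, (3)~invites all residents with the same probability, and (4)~respects an upper bound on the letters sent to each city. They call the problem of minimizing the number of cities in~(2) \optimization and show that it is NP-hard.

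They also prove two approximation theorems. The first says that the optimum can be found in polynomial time up to one additional city. Its proof dualizes a linear program with exponentially many variables, constructs an approximate separation oracle, and applies a theorem of \citet{SU13} on running the ellipsoid method with such an oracle. The second says that a simple algorithm, \greq, needs at most two additional cities under a mild assumption. Its proof rests on a structural lemma, which compares all parts of the algorithm's output by induction and case analysis, followed by an estimate using the inequality of arithmetic and harmonic means.

\paragraph{Our Results and Techniques}
We reprove both theorems in full. The central quantity is the \emph{width} of an allocation of letters, in which each city counts as the fraction of its upper bound that it uses. The width $W$ of the proportional allocation is a lower bound on the optimum.

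In Section~\ref{sec:one}, we show that $\lceil W\rceil+1$ cities always suffice (Theorem~\ref{thm:one}). Any three partly used cities can trade letters without changing the total or the width. We let them trade at random until at most two such cities remain, at which point the width nearly counts the contacted cities. The additive $1$-approximation thus amounts to evaluating a formula, and a matching lottery can be sampled with linearly many arithmetic operations.

In Section~\ref{sec:two}, we analyze \greq (Theorem~\ref{thm:two}). The algorithm arranges cities in columns, and each column is an outcome of the lottery. We observe that, if it fails, then in every column the cities below the top one have fewer unused slots in total than the top city has letters. Dividing by the latter number proves the theorem. A four-city example shows that both guarantees are best possible in terms of $\lceil W\rceil$.

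\paragraph{Related Work}
The model, the lower bound $W$, \greq, and its guarantees are all due to \citet{GMS+25}, and we know of no other proofs of their theorems. Their separation oracle already uses the fact that a basic solution of a program with two constraints, besides bounds on the variables, has at most two fractional entries. Our contribution in Section~\ref{sec:one} is to apply this fact to the proportional allocation itself, which makes duality unnecessary. The random process we use for this is standard: it is the flight phase of the cube method \citep{DT04}, in the form given by \citet{CT06}, and its linear-algebra step is familiar from \citet{BF81}. In Section~\ref{sec:two}, we keep the original plan of bounding the width column by column, including the comparison of two columns shifted by one layer. What is new is the way the bound is proved.

Most other algorithmic work on assemblies concerns the later step of choosing members among those who accept their invitation \citep{FGG+21,AG26}. We do not revisit the hardness, pseudo-polynomial, or proportionality results of \citet{GMS+25}.

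\section{The Theoretical Model}\label{sec:model}

There are $\ell\in\mathbb{N}$ letters and $n$ cities. City $i\in[n]=\{1,\dots,n\}$ has a population share $\pi_i\ge 0$, with $\sum_i\pi_i=1$, and a positive integer upper bound $u_i\ge\pi_i\ell$. Cities are numbered by size, and $u_1\le\dots\le u_n$. In statements on running time, the shares are rational.

An \emph{allocation} is a vector $a\in\mathbb{R}^n$ with $\sum_i a_i=\ell$ and $0\le a_i\le u_i$ for all $i$. It \emph{contacts} the cities with $a_i>0$, and $A_t$ is the set of allocations that contact at most $t$ cities. A distribution over allocations is \emph{ex-ante fair} if $\mathbb{E}[a_i]=\pi_i\ell$ for all $i$. \optimization asks for the least $t$, denoted by $\OPT$, for which some distribution over $A_t$ is ex-ante fair. A distribution is \emph{ex-post monotone} if, in each of its allocations, $a_i\le a_j$ for all contacted cities $i<j$.

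Allowing fractional letters does not affect $\OPT$, by systematic rounding \citep{Mad49}. Indeed, let $s_i=a_1+\dots+a_i$, draw $\theta\in[0,1)$ uniformly, and give city $i$ exactly $\lfloor s_i+\theta\rfloor-\lfloor s_{i-1}+\theta\rfloor$ letters. These numbers sum to $\ell$, lie in $\{\lfloor a_i\rfloor,\lceil a_i\rceil\}$, and have means $a_i$. So they respect the bounds, preserve fairness, and contact no new city.

We define the \emph{width} of an allocation and the width of the instance as
\[
  \omega(a)=\sum_{i\in[n]}\frac{a_i}{u_i}
  \qquad\text{and}\qquad
  W=\omega(\ell\vec\pi)=\sum_{i\in[n]}\frac{\pi_i\ell}{u_i}.
\]

\begin{example}\label{ex:running}
Let $\ell=60$, $\vec\pi=\frac1{60}(1,19,20,20)$, and $\vec u=(5,27,27,60)$. Then $W=\frac{89}{45}$ and $\lceil W\rceil=2$.
\end{example}

\section{A Direct Approximation for \optimization}\label{sec:one}

In this section, we show that $\OPT$ equals $\lceil W\rceil$ or $\lceil W\rceil+1$. We begin with the lower bound of \citet{GMS+25}.

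\begin{lemma}\label{lem:lower}
$\OPT\ge\lceil W\rceil$.
\end{lemma}

\begin{proof}
Every $a\in A_t$ has $\omega(a)\le t$, and every ex-ante fair distribution has $\mathbb{E}[\omega(a)]=W$.
\end{proof}

Call city $i$ \emph{full} in an allocation $a$ if $a_i=u_i$, and \emph{partial} if $0<a_i<u_i$.

\begin{theorem}\label{thm:one}
There is an ex-ante fair distribution over $A_{\lceil W\rceil+1}$, and it can be sampled with $O(n)$ arithmetic operations and random draws. In particular, returning $\lceil W\rceil+1$ is a polynomial-time additive $1$-approximation for \optimization.
\end{theorem}

\begin{proof}
Start with $a=\ell\vec\pi$. As long as there are three partial cities, choose a vector $d\ne0$ supported on these three with
\begin{equation}\label{eq:direction}
  \sum_i d_i=0
  \qquad\text{and}\qquad
  \sum_i \frac{d_i}{u_i}=0 .
\end{equation}
It exists because there are two equations in three unknowns. Let $p,q>0$ be the largest numbers for which $a+pd$ and $a-qd$ are allocations. Move to $a+pd$ with probability $\frac{q}{p+q}$, and to $a-qd$ otherwise.

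Each step preserves the width of $a$ and has mean zero. It also reduces the number of partial cities. After fewer than $n$ steps, we therefore have a random allocation with $\mathbb{E}[a]=\ell\vec\pi$, with width $W$, and with at most two partial cities.

Let $f$ be its number of full cities. If no city is partial, it contacts $f=W$ cities. Otherwise $f<W$, so $f\le\lceil W\rceil-1$, and it contacts at most $f+2\le\lceil W\rceil+1$ cities. Finally, $\lceil W\rceil+1\le\OPT+1$ by Lemma~\ref{lem:lower}.
\end{proof}

The same step can be used to write down such a distribution as an explicit list, in deterministic polynomial time. Since the approximation does not depend on this, we defer it to Appendix~\ref{app:list}.

\section{A Short Analysis of the Monotone Approximation}\label{sec:two}

In this section, we turn to \greq, which also aims for ex-post monotonicity. Given a budget $t$, the algorithm sweeps along the real line from $0$ and assigns consecutive half-open intervals $I_1,\dots,I_n$ to the cities. At a point $x\in I_i$, it sets $b(x)=u_i$ and draws at height
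\[
  h(x)=
  \begin{cases}
    \min\left(b(x),\ \dfrac{\ell-\sum_{j=1}^{\lfloor x\rfloor}h(x-j)}{t-\lfloor x\rfloor}\right) & \text{if } x<t,\\[1em]
    b(x) & \text{if } x\ge t.
  \end{cases}
\]
The interval $I_i$ ends as soon as $\int_{I_i}h=\pi_i\ell$. Let $X$ be the point where $I_n$ ends. The algorithm \emph{succeeds} if $X=t$ and \emph{fails} otherwise.\footnote{In the notation of \citet{GMS+25}, $\lambda_i$ equals $h$ on $I_i$ and $0$ elsewhere.} Both $b$ and $h$ are step functions, $b$ is non-decreasing, and the total area under $h$ is $\ell$.

For $\alpha\in[0,1)$, \emph{column} $\alpha$ consists of those points $\alpha+k$ with $0\le k\le t-1$ that lie in $[0,X)$. We call them its \emph{layers}, and we call the sum of their heights its \emph{total}. On success, the algorithm draws $\alpha$ uniformly and sends $h(x)$ letters to the owner of each layer $x$ of column $\alpha$.

When the column is fixed, we write $b_k=b(\alpha+k)$ and $h_k=h(\alpha+k)$. The rule above then reads
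\[
  h_k=\min(b_k,r_k),
  \qquad\text{where}\qquad
  r_k=\frac{\ell-h_0-\dots-h_{k-1}}{t-k}.
\]
This is the usual water-filling rule, and the following facts about a single column are all that we need.

\begin{lemma}\label{lem:column}
Every column has these properties.
\begin{enumerate}[label=(\roman*)]
  \item The heights $h_k$ are non-decreasing, and $h_k\ge\min(b_k,\ell/t)$.
  \item The total is at most $\ell$, and it is less than $\ell$ if there are fewer than $t$ layers.
  \item If there are $t$ layers and $h_k<b_k$, then $h_k=\dots=h_{t-1}$ and the total is $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $r_0=\ell/t$ and, for $k<t-1$,
\[
  r_{k+1}=r_k+\frac{r_k-h_k}{t-k-1}\ge r_k .
\]
As $b_k$ is non-decreasing too, (i) follows. The total is $\ell-(t-m)r_m$ if there are $m<t$ layers, and $\ell-(r_{t-1}-h_{t-1})$ if there are $t$, which gives~(ii). If $h_k<b_k$, then $h_k=r_k$, so the next layer has $r_{k+1}=r_k<b_{k+1}$. Repeating this yields $h_k=\dots=h_{t-1}=r_{t-1}$, which gives~(iii).
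\end{proof}

By~(ii), an area of $\ell$ cannot be reached before position $t$. So \greq fails exactly if $X>t$.

A city is \emph{oversized} if $\pi_i>1/t$. As in \citet{GMS+25}, the validity of the output requires a condition on such cities.

\begin{assumption}\label{ass:oversized}
Every oversized city $i$ satisfies $u_i\ge\ell$.
\end{assumption}

\begin{theorem}\label{thm:correct}
If Assumption~\ref{ass:oversized} holds and \greq succeeds, then its output is an ex-ante fair distribution over $A_t$. If no city is oversized, this distribution is ex-post monotone.
\end{theorem}

\begin{proof}
The totals of the columns are at most $\ell$ and average to $\ell$, so they equal $\ell$ almost surely. At most $t$ cities are contacted, and city $i$ receives $\int_{I_i}h=\pi_i\ell$ letters in expectation.

If $|I_i|\le1$, then city $i$ owns at most one layer of each column, so $a_i\le u_i$. If $|I_i|>1$, then $\pi_i\ell>\min(u_i,\ell/t)$ by Lemma~\ref{lem:column}(i). Since $\pi_i\ell\le u_i$, the city is then oversized, and $a_i\le\ell\le u_i$. Without oversized cities, the layers of a column thus belong to distinct cities in increasing order, and Lemma~\ref{lem:column}(i) gives monotonicity.
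\end{proof}

We can now prove the approximation guarantee.

\begin{theorem}\label{thm:two}
If \greq fails with budget $t$, then $W>t-2$. Hence, under Assumption~\ref{ass:oversized}, \greq is an additive $2$-approximation for \optimization.
\end{theorem}

\begin{proof}
Since $X>t$, all columns have $t$ layers, and the area over $[0,t)$ is less than $\ell$. So some column $\beta$ has total less than $\ell$, and by Lemma~\ref{lem:column}(iii) we have $h=b$ at all of its layers. Now fix any column $\alpha$. As $\alpha+k<\beta+k+1$ and $b$ is non-decreasing,
\begin{equation}\label{eq:shift}
  b_0+\dots+b_{t-2}\ \le\ b(\beta+1)+\dots+b(\beta+t-1)\ <\ \ell .
\end{equation}

\begin{claim*}
It holds that $\sum_{k=0}^{t-2}\left(1-h_k/b_k\right)<1$.
\end{claim*}

This is clear if $h_k=b_k$ for all $k$. Otherwise, let $c=h_{t-1}$. By Lemma~\ref{lem:column}(iii), we have $h_0+\dots+h_{t-2}=\ell-c$, and $b_k>c$ whenever $h_k<b_k$. Therefore
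\[
  \sum_{k=0}^{t-2}\frac{b_k-h_k}{b_k}
  \ \le\ \frac1c\sum_{k=0}^{t-2}(b_k-h_k)
  \ \stackrel{\eqref{eq:shift}}{<}\ \frac{\ell-(\ell-c)}{c}
  \ =\ 1,
\]
which proves the claim.

So $\sum_{k=0}^{t-2}h_k/b_k>t-2$ in every column, and integrating over the columns gives
\[
  W=\int_0^X\frac{h(x)}{b(x)}\,dx
  \ \ge\ \int_0^1\sum_{k=0}^{t-2}\frac{h(\alpha+k)}{b(\alpha+k)}\,d\alpha
  \ >\ t-2 .
\]
Thus \greq succeeds with every budget $t\ge\lceil W\rceil+2$. By Lemma~\ref{lem:lower}, its least successful budget is at most $\OPT+2$, and by Theorem~\ref{thm:correct} its output is valid.
\end{proof}

\citet{GMS+25} show that \greq can need exactly $\OPT+2$ cities. We add that no algorithm improves on the bound $\lceil W\rceil+1$ in general, or on the bound $\lceil W\rceil+2$ for ex-post monotone distributions.

\begin{proposition}\label{prop:tight}
In Example~\ref{ex:running}, where $\lceil W\rceil=2$, no distribution over $A_2$ is ex-ante fair, and no ex-post monotone distribution over $A_3$ is ex-ante fair.
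\end{proposition}

\begin{proof}
The first three cities hold at most $59$ letters, so city $4$ is always contacted. Fairness requires it to receive $20$ letters on average. In $A_2$, it always receives at least $33$. In an ex-post monotone distribution over $A_3$, it always receives at least $20$, and it receives at least $55/2$ whenever city $1$ is contacted. Fairness requires the latter event to have positive probability, so the average exceeds $20$.
\end{proof}

\section{Discussion}

Both approximation theorems follow from comparing a lottery with the single number $W$. Theorem~\ref{thm:one} also locates the hardness of \optimization, which lies entirely in deciding between $\lceil W\rceil$ and $\lceil W\rceil+1$.

\citet{GMS+25} ask whether an additive $1$-approximation can be ex-post monotone. We leave this open. Proposition~\ref{prop:tight} does not rule it out, since $\OPT=3$ in that example. It does show that a positive answer must use a stronger lower bound than $\lceil W\rceil$.

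\appendix

\section{Missing Details of Section~\ref{sec:one}}\label{app:list}

We first check that the process in Theorem~\ref{thm:one} uses numbers of polynomial bit length. On the cities $i,j,k$, an integer solution of~\eqref{eq:direction} is
\[
  d=\bigl(u_i(u_j-u_k),\ u_j(u_k-u_i),\ u_k(u_i-u_j)\bigr),
\]
or $d=(1,-1,0)$ if the three bounds are equal. Each step multiplies a common denominator of $a$ by the absolute value of one entry of $d$, and all entries of $a$ stay in $[0,\ell]$. So the bit length remains polynomial.

To list a distribution, we follow the usual constructive proof of Carath\'eodory's theorem.

\begin{proposition}
An ex-ante fair distribution over at most $n+1$ allocations in $A_{\lceil W\rceil+1}$ can be computed in deterministic polynomial time.
\end{proposition}

\begin{proof}
Let $P$ be the set of allocations of width $W$. Given $x\in P$, run the process from $x$, always moving to $a+pd$. If it ends with two partial cities of equal bound, make one more step with $d=(1,-1)$ on these two. Call the result $v(x)$. It lies in $P\cap A_{\lceil W\rceil+1}$ and agrees with $x$ on all cities that are not partial in $x$. Its partial entries are the unique solution of the equations $\sum_i v_i=\ell$ and $\omega(v)=W$, given its other entries. Hence its bit length is bounded by a polynomial in the size of the instance, independently of $x$.

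We maintain a remaining probability $m$ and a vector $y\in mP$, starting from $m=1$ and $y=\ell\vec\pi$. While $m>0$, let $v=v(y/m)$, and take the largest $\lambda\le m$ with
\[
  0\le y-\lambda v\le(m-\lambda)\vec u .
\]
Assign probability $\lambda$ to $v$, and replace $(y,m)$ by $(y-\lambda v,\,m-\lambda)$. This keeps $y\in mP$. Cities that are not partial in $y/m$ do not restrict $\lambda$ and remain non-partial. So each round either ends with $m=0$ or reduces the number of partial cities. After at most $n+1$ rounds, we have $m=0$ and $y=0$, so the assigned probabilities sum to $1$ and have mean allocation $\ell\vec\pi$.

Each $\lambda$ equals $m$, or $y_i/v_i$, or $(mu_i-y_i)/(u_i-v_i)$ for some $i$. A round therefore multiplies a common denominator of $(y,m)$ by an integer whose length is polynomial in the size of the instance. Thus all numbers have polynomial length.
\end{proof}

Systematic rounding splits each listed allocation into at most $n$ integral ones, so an integral distribution can be listed in polynomial time as well.

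\end{document}
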